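# A one-inequality proof of the regularity theorem for dissipative Hamiltonian operator pencils

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mehrmann and Zwart proved that a dissipative Hamiltonian pencil $sE-AQ$ on a Hilbert space is regular if and only if $A$ is maximally dissipative and $E$, $AQ$ are jointly bounded below. We derive both directions from one inequality, obtained by expanding two squares. The only other tools are the Neumann series and the projection theorem. The proof also gives a geometrically convergent series for the inverse and an explicit resolvent bound.

## 1. The theorem

Let $X,Y$ be nonzero complex Hilbert spaces, and let $\mathbb C^+=\{s:\operatorname{Re}s>0\}$. We assume throughout:

**(H)** The operators $E,Q:X\to Y$ are bounded, $Q$ is boundedly invertible, and $Q^*E$ is self-adjoint and nonnegative. The linear operator $A:D(A)\subseteq Y\to Y$ is dissipative, that is, $\operatorname{Re}\langle Ay,y\rangle\le0$ for all $y\in D(A)$.

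We do not assume that $A$ is closed or densely defined. The operator $sE-AQ$ has domain $Q^{-1}D(A)$.

We use the terminology of [1, Section 2]. The operator $A$ is *maximally dissipative* if it is dissipative and $\mu I-A$ is onto for every $\mu>0$. The pair $(E,AQ)$ is *regular* if $sE-AQ$ is boundedly invertible for some $s\in\mathbb C^+$.

**Theorem 1.** *Under* (H), *the following are equivalent.*

(i) *The pair $(E,AQ)$ is regular.*

(ii) *$sE-AQ$ is boundedly invertible for every $s\in\mathbb C^+$.*

(iii) *$sE-AQ$ is boundedly invertible for some $s\in\mathbb C^+$.*

(iv) *$A$ is maximally dissipative, and there is $m_1>0$ such that*
$$\|Ex\|^2+\|AQx\|^2\ge m_1^2\|x\|^2\qquad\text{whenever }Qx\in D(A).$$

(v) *$A$ is maximally dissipative, and there is $m>0$ such that*
$$\|EQ^{-1}y\|^2+\|Ay\|^2\ge m^2\|y\|^2\qquad\text{for all }y\in D(A).$$

This is the central characterization of Mehrmann and Zwart [1, Theorem 13]. They state it for
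$$X=Y=X_1\oplus X_2,\qquad E=\begin{bmatrix}E_1&0\\0&0\end{bmatrix},\qquad Q=\begin{bmatrix}Q_1&0\\0&Q_2\end{bmatrix},\tag{B}$$
where $E_1,Q_1,Q_2$ are bounded and boundedly invertible and $E_1^*Q_1$ is self-adjoint and coercive. Then $Q^*E=\operatorname{diag}(E_1^*Q_1,0)\ge0$, so their setting is a special case of (H).

### Previous proofs

For matrices, the common-kernel criterion for singularity is due to Mehl, Mehrmann and Wojtylak [3]. In infinite dimensions the additional difficulty is surjectivity.

The proof of (iv)⇒(ii) in [1] rules out three cases.

- A nontrivial kernel is excluded by an energy identity.
- A range that is not dense is excluded by passing to the adjoint. This uses that $A$ is densely defined and $A^*$ is dissipative, together with a further argument showing $\ker A^*\subseteq\ker A$.
- A dense proper range is excluded using a rescaled double sequence.

The converse in [1] uses two lemmas on dissipative operators and the stability of maximal dissipativity under bounded perturbations.

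Mehl, Mehrmann and Wojtylak later studied these pencils without the block form [2, Theorem 44 and the regularity result following it]. They work with approximate null sequences, and they also obtain regularity through the dissipativity of the adjoint. These are the two earlier treatments I know. My comparison with [2] concerns these ingredients only and is not line by line.

### What is new

The contribution is the proof in Section 2. A single inequality, (3) below, shows that the pencil is a strictly small perturbation of $\lambda I-A$. One Neumann series therefore replaces all three cases. The same inequality gives the converse.

The proof uses no adjoint of $A$, no approximate null sequences, and no theorem about dissipative operators or semigroups. It also constructs the inverse (Section 3). I claim no novelty for dropping the block form.

The ingredients are classical. Estimate (1) is the one behind the Cayley transform of a dissipative operator [4]. The decomposition $T=U-V$ is the forward–backward splitting of monotone operator theory [5, 6], and (2) is the usual estimate for its forward step. The converse ends with the Lax–Milgram argument. Splittings have been used as numerical methods for port-Hamiltonian systems, for example in [7].

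## 2. Proof of Theorem 1

**Normalization.** Put $M=EQ^{-1}=(Q^{-1})^*(Q^*E)Q^{-1}$. This operator is bounded, self-adjoint and nonnegative, and
$$sE-AQ=(sM-A)Q.$$
So we may replace $sE-AQ$ by $sM-A$ in (ii) and (iii). The substitution $y=Qx$ gives (iv)⇔(v). Also, (i)⇔(iii) is the definition of regularity, and (ii)⇒(iii) is trivial. It remains to prove (v)⇒(ii) and (iii)⇒(v).

We use the elementary fact $\|My\|^2\le\|M\|\langle My,y\rangle$. It follows from the Cauchy–Schwarz inequality for the form $\langle M\cdot,\cdot\rangle$:
$$\|My\|^4\le\langle My,y\rangle\langle M^2y,My\rangle\le\langle My,y\rangle\,\|M\|\,\|My\|^2 .$$

**The inequality.** Given $s\in\mathbb C^+$, call $\lambda>0$ *admissible* if $2\lambda\operatorname{Re}s\ge(1+|s|^2)\|M\|$. Every sufficiently large $\lambda$ is admissible. For such a $\lambda$, write
$$T:=sM-A=U-V,\qquad U:=\lambda I-A,\qquad V:=\lambda I-sM .$$
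Expanding squares gives, for $y\in D(A)$,
$$\|Uy\|^2=\lambda^2\|y\|^2-2\lambda\operatorname{Re}\langle Ay,y\rangle+\|Ay\|^2\ \ge\ \lambda^2\|y\|^2+\|Ay\|^2,\tag{1}$$
$$\|Vy\|^2=\lambda^2\|y\|^2-2\lambda(\operatorname{Re}s)\langle My,y\rangle+|s|^2\|My\|^2\ \le\ \lambda^2\|y\|^2-\|My\|^2.\tag{2}$$
In particular, $\|Vy\|\le\lambda\|y\|\le\|Uy\|$. Subtracting (2) from (1), we obtain
$$\boxed{\ \|Uy\|^2-\|Vy\|^2\ \ge\ \|My\|^2+\|Ay\|^2.\ }\tag{3}$$

**(v)⇒(ii).** Fix $s\in\mathbb C^+$ and an admissible $\lambda$. The operator $U$ is onto by hypothesis and bounded below by (1), so it is boundedly invertible. By (3) and (v),
$$\|Uy\|^2\ge\|Vy\|^2+m^2\|y\|^2\ge\Big(1+\frac{m^2}{\lambda^2}\Big)\|Vy\|^2 .$$
Hence $\|VU^{-1}\|<1$. By the Neumann series, $T=(I-VU^{-1})U$ is boundedly invertible.

**(iii)⇒(v).** Let $T=sM-A$ be boundedly invertible, with $s\in\mathbb C^+$. The lower bound in (v) follows from
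$$\|y\|^2\le\|T^{-1}\|^2\|sMy-Ay\|^2\le\|T^{-1}\|^2(1+|s|^2)\big(\|My\|^2+\|Ay\|^2\big).$$

Now let $\mu>0$ and choose an admissible $\lambda\ge\mu$. The operator $S:=UT^{-1}=I+VT^{-1}$ is bounded on $Y$. Taking $y=T^{-1}z$ in (3) gives $\|Sz-z\|^2\le\|Sz\|^2$, that is,
$$\|z\|^2\le2\operatorname{Re}\langle Sz,z\rangle\qquad(z\in Y).$$
Thus $S$ is bounded below, so its range is closed, and no nonzero vector is orthogonal to that range. Therefore $S$ is onto, and so is $U$.

By (1), $\|U^{-1}\|\le1/\lambda$. Since $0\le\lambda-\mu<\lambda$, the Neumann series shows that
$$\mu I-A=\big(I-(\lambda-\mu)U^{-1}\big)U$$
is onto. Hence $A$ is maximally dissipative. ∎

**Remarks on the definitions.**

(a) Maximal dissipativity is often defined by requiring $\mu I-A$ to be onto for just one $\mu>0$. The implication (iii)⇒(v) with $E=Q=I$ shows that this is the same notion.

(b) The restriction to $\mathbb C^+$ in the definition of regularity cannot be replaced by $s\in\mathbb C$. Take $E=Q=I$ on $L^2(0,\infty)$, and $Af=f'$ with domain $H_0^1(0,\infty)$. Then $A$ is dissipative, and $I+A$ has the bounded inverse $g\mapsto\int_0^te^{\tau-t}g(\tau)\,d\tau$. So the pencil is invertible at $s=-1$. But $e^{-t}$ is orthogonal to the range of $I-A$, so (ii) fails.

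## 3. A formula and a bound for the inverse

**Corollary 2.** *Assume* (H) *and* (v), *and let $s\in\mathbb C^+$. For every admissible $\lambda$,*
$$(sE-AQ)^{-1}=Q^{-1}(\lambda I-A)^{-1}\sum_{n=0}^\infty K^n,\qquad K=(\lambda I-sM)(\lambda I-A)^{-1},$$
*where $\|K\|\le\lambda/\sqrt{\lambda^2+m^2}$. Moreover,*
$$\|(sE-AQ)^{-1}\|\le\|Q^{-1}\|\left(\frac1m+\frac{(1+|s|^2)\,\|M\|}{m^2\operatorname{Re}s}\right).\tag{4}$$

*Proof.* The series and the bound on $K=VU^{-1}$ come from the proof of (v)⇒(ii). For (4), insert $Uy=Vy+Ty$ into (3) and use $\|Vy\|\le\lambda\|y\|$:
$$m^2\|y\|^2\le2\lambda\|y\|\,\|Ty\|+\|Ty\|^2 .$$
Adding $\lambda^2\|y\|^2$ and taking square roots gives $\|Ty\|\ge(\sqrt{\lambda^2+m^2}-\lambda)\|y\|$. Hence
$$\|T^{-1}\|\le\frac{\sqrt{\lambda^2+m^2}+\lambda}{m^2}\le\frac1m+\frac{2\lambda}{m^2}.$$
Take the infimum over admissible $\lambda$ and use $(sE-AQ)^{-1}=Q^{-1}T^{-1}$. ∎

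On each half-plane $\operatorname{Re}s\ge\omega>0$, the bound (4) is $O(|s|^2)$. This recovers, with an explicit constant, the result of Erbay, Jacob and Morris [8] that the complex resolvent index is at most three.

As $s\to+\infty$ along the real axis, (4) is asymptotically sharp, including the constant. To see this, take
$$Q=I,\qquad E=\begin{bmatrix}1&0\\0&0\end{bmatrix},\qquad A=\begin{bmatrix}0&m\\-m&0\end{bmatrix},\qquad (sE-A)^{-1}=\frac1{m^2}\begin{bmatrix}0&m\\-m&s\end{bmatrix}.$$
Condition (v) holds with constant $m$. The inverse has norm at least $s/m^2$, and the right side of (4) is $s/m^2+O(1)$.

## 4. The generation theorems

The other principal results of [1] are the semigroup generation results, Theorems 25 and 33. For completeness, we deduce both from Theorem 1. The argument is the standard passage to the operator part of a maximally dissipative linear relation (compare [9]), and no new method is claimed here.

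We use the Lumer–Phillips theorem in the following form [10, Theorem 6.1.7]: *a linear operator $B$ on a Hilbert space generates a contraction semigroup if and only if $B$ is dissipative and $I-B$ is onto.*

Assume (H) and (B), and let $(E,AQ)$ be regular. Give $X_1$ the equivalent energy inner product $[u,v]=\langle E_1u,Q_1v\rangle$. Let $G$ be the subspace of all $(u,f)\in X_1\times X_1$ for which there is $w\in X_2$ with
$$Q\begin{bmatrix}u\\w\end{bmatrix}\in D(A),\qquad AQ\begin{bmatrix}u\\w\end{bmatrix}=\begin{bmatrix}E_1f\\0\end{bmatrix}.$$
Put
$$X_0=\overline{\{u:(u,f)\in G\text{ for some }f\}},\qquad N=\{f:(0,f)\in G\}.$$

**Proposition 3.** *With respect to $[\cdot,\cdot]$, we have $N=X_0^\perp$, and $G\cap(X_0\times X_0)$ is the graph of the generator of a contraction semigroup on $X_0$.*

*Proof.* For $(u,f)\in G$, let $x=(u,w)$ with $w$ as above. Then
$$\operatorname{Re}[f,u]=\operatorname{Re}\langle AQx,Qx\rangle\le0.\tag{5}$$
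By Theorem 1(ii), the equation $(E-AQ)x=(E_1g,0)$ is solvable for every $g\in X_1$. Thus
$$\text{for every }g\in X_1\text{ there is }u\in X_0\text{ with }(u,u-g)\in G.\tag{6}$$

If $f\in N$ and $(u,h)\in G$, then $(u,h+tf)\in G$ for all $t\in\mathbb C$, so (5) forces $[f,u]=0$. Hence $N\subseteq X_0^\perp$.

Conversely, let $g\in X_0^\perp$ and take $u$ from (6). Then $[u,u]=\operatorname{Re}[u-g,u]\le0$. So $u=0$ and $g\in N$.

In particular $N\cap X_0=\{0\}$, so $G\cap(X_0\times X_0)$ is the graph of an operator $B$ in $X_0$. By (5), $B$ is dissipative. By (6) with $g\in X_0$, the operator $I-B$ maps onto $X_0$. The Lumer–Phillips theorem now applies. ∎

The operator $B$ is the operator $\mathcal A_{red}$ of [1]. Theorem 33 of [1] asserts that it generates a contraction semigroup under the additional hypothesis $N\cap X_0=\{0\}$. Proposition 3 shows that this hypothesis always holds.

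Theorem 25 of [1] assumes instead that $(0,w)\in D(A)$ and $A(0,w)\in X_1\oplus\{0\}$ imply $w=0$. This gives $N=\{0\}$, so $X_0=X_1$. The semigroup then acts on all of $X_1$, as that theorem asserts.
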